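\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ann}{{\rm ann}\,}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title{\bf Ideal theory for normal Hopf subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hopf algebra $H$ acts on each of its normal Hopf subalgebras $N$ by the
adjoint action. The core of an ideal of $N$ is the largest stable ideal
contained in it.

For Hopf algebras with bijective antipode in characteristic zero, the core of
every semiprime ideal of $N$ is proven to be semiprime. No finiteness,
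cocommutativity or semisimplicity is assumed. If $H$ is a finitely generated
$N$-module and the base field is algebraically closed, then every core is the
intersection of an orbit of a finite group acting on the ideals of $N$.

The problem of Brown and Couto, whether affine commutative-by-finite Hopf
algebras are orbitally semisimple, is settled. The answer is affirmative in
characteristic zero, and whenever the characteristic does not divide the index.
It is negative in general in every positive characteristic.
\end{abstract}

\section{Introduction}

A Hopf algebra $H$ over an algebraically closed field is {\em affine
commutative-by-finite} if it is a finitely generated module over a finitely
generated commutative normal Hopf subalgebra $A$. The finite dimensional Hopf
algebra $\overline H=H/A^+H$ then acts on $A$ by the adjoint action. The
extension $A\subset H$ is {\em orbitally semisimple} if $A/(\m:H)$ is a
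semisimple algebra for every maximal ideal $\m$ of $A$. Here the {\em core}
$(\m:H)$ is the largest stable ideal contained in $\m$.

Brown and Couto verified this property under additional assumptions on
$\overline H$ or on its action (\cite{BC}, Theorem 4.8), and left the general
case open. It appears as a hypothesis in the study of the finite dual of $H$ by
Brown, Couto and Jahn, who record that they know of no example in which it fails
(\cite{BCJ}, Section 5).

The problem is a special case of the question whether cores of semiprime ideals
in a module algebra are semiprime. In characteristic zero this holds for actions
of Lie algebras (\cite{Dix}, Section 3.3) and, by a theorem of Lorenz, Nguyen and
Yammine \cite{LNY}, for all cocommutative Hopf algebras. Other positive results
restrict both the Hopf algebra and the module algebra. Linchenko \cite{Lin}
treated involutory Hopf algebras acting on finite dimensional algebras. For
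semisimple Hopf algebras, Linchenko and Montgomery \cite{LM} treated PI algebras,
and Skryabin and Van Oystaeyen \cite{SV} treated noetherian algebras. Some
restriction is unavoidable, because Sweedler's four dimensional Hopf algebra has
an action on $k[t]/(t^2)$ which does not preserve the radical.

In the present paper we show that, in characteristic zero and for bijective
antipodes, no such restriction is needed when the module algebra is a normal Hopf
subalgebra $N\subset H$. The subalgebra may be non-commutative, non-noetherian and
of infinite index.

In Section \ref{sec:adj} the adjoint action on $N$ is shown to factor through a
quotient of $H$ whose adjoint coactions have their coefficients in the image of
$N$. Informally, the action is cocommutative modulo inner actions. This is akin
to the absence of quantum automorphisms of finite quantum groups \cite{KSW,Chi},
and the construction is a relative form of the Hopf cocenter \cite{And,CK}. We
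deduce that the simple subcoalgebras of the quotient define a group $\Gamma$ of
automorphisms of the lattice of ideals of $N$, in the manner of the universal
grading of Gelaki and Nikshych \cite{GN}. The rest of the quotient is obtained by
successively adjoining elements which are primitive modulo the part already
constructed.

In Section \ref{sec:Dix} the classical Leibniz rule argument for derivations
\cite{Dix} is adapted to such elements. This leads to the main result, Theorem
\ref{main}: the prime radical of each stable factor algebra of $N$ is stable, and
cores of semiprime ideals are semiprime. If $N$ is noetherian then semiprime
ideals of $H$ contract to semiprime ideals of $N$ and, over an algebraically
closed field, a prime ideal contracts to the intersection of a single
$\Gamma$-orbit of primes. Examples show the role of the hypotheses.

In Section \ref{sec:orb} we turn to subalgebras of finite index. There $\Gamma$
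is finite and determines all cores, which gives a non-commutative form of orbital
semisimplicity. For commutative subalgebras we obtain a criterion valid in every
characteristic, and with it the solution of the problem of Brown and Couto.

\smallskip

Throughout, $k$ is a field and unadorned tensor products are over $k$. Ideals are
two-sided, and noetherian means left or right noetherian. The coproduct is written
$\Delta(h)=h_1\ot h_2$, with implicit summation, and $\Delta^{(n)}$ is the iterated
coproduct with values in the $n$-th tensor power. The counit is $\epsilon$, its
kernel in a Hopf algebra $A$ is $A^+$, and the antipode is $S$.

\section{Preliminaries}

\subsection{Normal Hopf subalgebras}

A Hopf subalgebra is a sub-bialgebra $D$ with $S(D)\subset D$. A Hopf subalgebra
$N\subset H$ is {\em normal} if it contains
$$h\cdot a:=h_1aS(h_2)\qquad\textrm{and}\qquad a\ra h:=S(h_1)ah_2$$
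for all $h\in H$ and $a\in N$. The first formula makes $N$ a left $H$-module
algebra, and the word {\em stable} refers to this action. We have
\begin{equation}\label{comm}
ha=(h_1\cdot a)h_2,\qquad ah=h_1(a\ra h_2).
\end{equation}
Thus $IH$ is an ideal of $H$ for any stable ideal $I$ of $N$, and
$(IH)(I'H)=II'H$ for two stable ideals $I$ and $I'$. The intersection of $N$ with
an ideal of $H$ is stable.

From now on, {\em $H$ is a Hopf algebra with bijective antipode and $N$ is a
normal Hopf subalgebra with $S(N)=N$}. These conditions on the antipode are
automatic if $H$ and $N$ are left and right noetherian, since such Hopf algebras
have bijective antipodes \cite{Sci}. In particular they hold for affine
commutative-by-finite extensions.

\subsection{Ideals in module algebras}

Let $Q$ be a Hopf algebra with bijective antipode and $R$ a left $Q$-module
algebra. For $q\in Q$ and $a,r\in R$,
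$$(q\cdot a)r=q_1\cdot\big(a\,(S(q_2)\cdot r)\big),\qquad
r(q\cdot a)=q_2\cdot\big((S^{-1}(q_1)\cdot r)\,a\big).$$
Hence, for a subcoalgebra $E\subset Q$ and an ideal $I$ of $R$, the linear span
$E\cdot I$ is an ideal. Moreover,
\begin{equation}\label{submult}
E\cdot(II')\subset(E\cdot I)(E\cdot I').
\end{equation}
The core $(I:Q)=\{a\in R\mid Q\cdot a\subset I\}$ is the largest stable ideal
contained in $I$.

The prime radical $P(R)$ is the smallest semiprime ideal of $R$. It is the union of
Baer's transfinite chain, in which $P_0=0$, the ideal $P_{\alpha+1}/P_\alpha$ is the
sum of the nilpotent ideals of $R/P_\alpha$, and unions are taken at limit ordinals.
If $R$ is noetherian then $P(R)$ is nilpotent and $R$ has finitely many minimal
primes. See \cite{Lam}, Section 10.

\subsection{Coradicals and Hopf modules}\label{ss:corad}

We use the following standard facts (\cite{Mon}, Theorem 1.9.4 and Chapter 5).

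A non-zero coalgebra contains a simple subcoalgebra. A simple subcoalgebra of a
sum of subcoalgebras lies in one of the summands. If $k$ is algebraically closed,
a simple coalgebra has a basis $u_{ij}$ with $\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj}$.
The coradical is the sum of the simple subcoalgebras. Every non-zero comodule has
a non-zero subcomodule with coefficients in the coradical.

If a subcoalgebra $D\subset Q$ contains the coradical and $\nu:Q\to Q/D$ is the
projection, then the kernels of the maps $\nu^{\ot n}\circ\Delta^{(n)}$ form an
ascending chain with union $Q$.

Finally, the fundamental theorem of Hopf modules implies that a non-zero right Hopf
module over a Hopf algebra has a non-zero coinvariant element.

\section{The adjoint action on a normal Hopf subalgebra}\label{sec:adj}

In this section the characteristic of $k$ is arbitrary. The first lemma is the
place where the coproduct and the antipode of $N$ enter.

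\begin{lemma}\label{key}
For all $h\in H$ and $a\in N$, the elements
$$h_1S(h_3)\ot h_2\cdot a\qquad\textrm{and}\qquad S(h_1)h_3\ot h_2\cdot a$$
belong to $N\ot N$.
\end{lemma}

\begin{proof}
By the definition of the adjoint action,
\begin{equation}\label{YD}
\Delta(h\cdot a)=h_1a_1S(h_3)\ot h_2\cdot a_2.
\end{equation}
Therefore
$$\big((h_1\cdot S(a_1))\ot1\big)\,\Delta(h_2\cdot a_2)
=h_1S(a_1)S(h_2)h_3a_2S(h_5)\ot h_4\cdot a_3=h_1S(h_3)\ot h_2\cdot a.$$
The left hand side lies in $N\ot N$, which proves the first claim.

For the second claim, abbreviate $c=h_2\cdot a$ and consider
$$X:=S(h_1)\,c_1\,h_3\,\big(S(c_2)\ra h_4\big)\ot c_3.$$
By \eqref{comm},
$X=S(h_1)c_1S(c_2)h_3\ot c_3=S(h_1)h_3\ot h_2\cdot a$.
On the other hand, \eqref{YD} gives $S(h_1)c_1h_3\ot c_2=a_1\ot h\cdot a_2$, hence
$$S(h_1)c_1h_3\ot c_2\ot c_3\ot h_4=a_1\ot(h_1\cdot a_2)_1\ot(h_1\cdot a_2)_2\ot h_2.$$
It follows that
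$$X=a_1\,\big(S((h_1\cdot a_2)_1)\ra h_2\big)\ot(h_1\cdot a_2)_2,$$
and this lies in $N\ot N$ by normality.
\end{proof}

\begin{prop}\label{quot}
The adjoint action of $H$ on $N$ factors through a quotient Hopf algebra
$\pi:H\to Q$ with bijective antipode, such that $M:=\pi(N)$ satisfies
\begin{equation}\label{ad}
q_1S(q_3)\ot q_2\in M\ot Q\qquad\textrm{and}\qquad S(q_1)q_3\ot q_2\in M\ot Q
\qquad\textrm{for all } q\in Q.
\end{equation}
\end{prop}

\begin{proof}
Put $\delta(h)=h_1S(h_3)\ot h_2$ and $\delta'(h)=S(h_1)h_3\ot h_2$. Let $U$ and $U'$
be the spans of the elements $(\lambda\ot\id)\delta(h)$ and
$(\lambda\ot\id)\delta'(h)$, respectively, where $h\in H$ and $\lambda$ runs through
the space $N^\perp$ of linear forms on $H$ vanishing on $N$. By Lemma \ref{key}, both
$U$ and $U'$ annihilate $N$.

The image of $\delta(H)$ in $H\ot H/U$ lies in $N\ot H/U$. Since
$$(\id\ot\Delta)\delta(h)=\big(h_1S(h_3)\big)\big(h_4S(h_6)\big)\ot h_2\ot h_5,$$
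the image of this element in $H\ot H/U\ot H/U$ lies in $N\ot H/U\ot H/U$. Applying
$\lambda\in N^\perp$ to the first factor shows that
$\Delta(U)\subset U\ot H+H\ot U$. Also $\epsilon(U)=0$, because $\lambda(1)=0$. So
$U$ is a coideal.

We have $\delta\circ S=(S\ot S)\circ\delta'$ and
$\delta'\circ S=(S\ot S)\circ\delta$. As $S$ is bijective and
$\lambda\mapsto\lambda\circ S$ permutes $N^\perp$, this gives $U=S(U')$ and
$U'=S(U)$. Thus $U+U'$ is a coideal, mapped onto itself by $S$. The ideal which it
generates is a Hopf ideal, is mapped onto itself by $S$, and annihilates $N$. Let $Q$
be the quotient by this ideal. Then \eqref{ad} holds by the definition of $U$ and
$U'$.
\end{proof}

We keep the notation $Q$ and $M$. Note that $M$ is a normal Hopf subalgebra of $Q$
with $S(M)=M$. Moreover {\em every ideal of $N$ is stable under $M$}, since
$\pi(b)\cdot a=b_1aS(b_2)$ for $a,b\in N$. In the rest of the section $k$ is
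algebraically closed.

\begin{defi}
A subcoalgebra $E\subset Q$ is {\em homogeneous} if it is non-zero and both $S(E)E$
and $ES(E)$ are contained in $M$.
\end{defi}

\begin{lemma}\label{hom}
The coalgebra $M$ and all simple subcoalgebras of $Q$ are homogeneous. If $E$ and $F$
are homogeneous, then so are $S(E)$ and $EF$. Consequently the sum $D_0$ of all
homogeneous subcoalgebras is a Hopf subalgebra containing $M$ and the coradical of
$Q$.
\end{lemma}

\begin{proof}
The claim about $M$ is clear. For a matrix basis $u_{ij}$ of a simple subcoalgebra,
\eqref{ad} says that
$$\sum_{l,m}u_{il}S(u_{mj})\ot u_{lm}\qquad\textrm{and}\qquad
\sum_{l,m}S(u_{il})u_{mj}\ot u_{lm}$$
lie in $M\ot Q$. The $u_{lm}$ are linearly independent, so all products
$u_{il}S(u_{mj})$ and $S(u_{il})u_{mj}$ lie in $M$.

Applying $S$ to the two defining inclusions for $E$ gives those for $S(E)$. The
identities \eqref{comm} for $M\subset Q$ show that $MF=FM$ for every subcoalgebra
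$F$. Hence
$$S(EF)EF=S(F)S(E)EF\subset S(F)MF=S(F)FM\subset M,$$
and symmetrically $EFS(EF)\subset M$. Finally, $EF\neq0$ because $\epsilon(EF)\neq0$.
\end{proof}

\begin{prop}\label{group}
For a homogeneous subcoalgebra $E$, the map $\gamma_E:I\mapsto E\cdot I$ is an
automorphism of the lattice of ideals of $N$ which preserves products. These maps form
a group $\Gamma$, which fixes every stable ideal. If $C\subset E$ is a non-zero
subcoalgebra, then $\gamma_C=\gamma_E$.
\end{prop}

\begin{proof}
Clearly $\gamma_E$ preserves inclusions, and $\gamma_E\gamma_F=\gamma_{EF}$. The
subcoalgebras $S(E)E$ and $ES(E)$ contain $1$ and lie in $M$, so they act as the
identity on the set of ideals. Thus $\gamma_{S(E)}$ is the inverse of $\gamma_E$.
Applying \eqref{submult} both to $\gamma_E$ and to its inverse, we see that
$\gamma_E$ preserves products. A stable ideal $I$ satisfies $\gamma(I)\subset I$ for
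all $\gamma$ in the group $\Gamma$, so it is fixed.

A non-zero subcoalgebra $C\subset E$ is homogeneous. We have
$\gamma_C(I)\subset\gamma_E(I)$ and $\gamma_C^{-1}(I)\subset\gamma_E^{-1}(I)$ for all
$I$. Hence also
$\gamma_E(I)=\gamma_E\gamma_C^{-1}\gamma_C(I)\subset\gamma_C(I)$.
\end{proof}

In particular $\Gamma$ permutes the prime ideals and the maximal ideals of $N$. It
remains to describe the part of $Q$ lying outside $D_0$. As in the study of the
standard filtration \cite{AC}, we use a Hopf module over a Hopf subalgebra containing
the coradical.

\begin{prop}\label{prim}
Let $D$ be a proper Hopf subalgebra of $Q$ containing $D_0$. There is an element
$x\in Q\setminus D$ such that
\begin{equation}\label{relprim}
\Delta(x)-x\ot1-1\ot x\in D\ot D.
\end{equation}
The subalgebra generated by $D$ and $x$ is a Hopf subalgebra.
\end{prop}

\begin{proof}
Let $\nu:Q\to Q/D$ be the projection. The space $Q/D$ is a right $D$-module, and a
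right $Q$-comodule via $\rho(\nu(q))=\nu(q_1)\ot q_2$. Its subspace
$\rho^{-1}(Q/D\ot D)$ is a right Hopf module over $D$. It is non-zero since $D$
contains the coradical. So it has a non-zero coinvariant element, that is, there is
an $x\notin D$ with
\begin{equation}\label{right}
\nu(x_1)\ot x_2=\nu(x)\ot1.
\end{equation}
By \eqref{ad} and the inclusion $M\subset D$, there is a well defined linear map
$$\psi:Q/D\ot Q\to Q\ot Q/D,\qquad w\ot q\mapsto q_2\ot w\,\big(S(q_1)q_3\big).$$
For any $q\in Q$ it takes $\nu(q_1)\ot q_2$ to
$q_3\ot\nu(q_1S(q_2)q_4)=q_1\ot\nu(q_2)$. Applied to \eqref{right}, it yields
$$x_1\ot\nu(x_2)=1\ot\nu(x).$$
So $\Delta(x)-x\ot1-1\ot x$ is killed both by $\nu\ot\id$ and by $\id\ot\nu$. This is
\eqref{relprim}.

By \eqref{relprim}, $D+kx$ is a subcoalgebra, and the antipode axiom gives
$S(x)\in-x+D$. The last assertion follows.
\end{proof}

\begin{cor}\label{ind}
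Let $\mathcal G$ be a subalgebra of $Q$ with the following two properties.

{\em (a)} It contains every homogeneous subcoalgebra.

{\em (b)} It contains every element $x\in Q$ which satisfies \eqref{relprim} for some
Hopf subalgebra $D\subset\mathcal G$.

\noindent Then $\mathcal G=Q$.
\end{cor}

\begin{proof}
By (a) and Zorn's lemma, there is a maximal Hopf subalgebra $D$ with
$D_0\subset D\subset\mathcal G$. If $D\neq Q$, then Proposition \ref{prim} and (b)
contradict its maximality.
\end{proof}

\section{A Dixmier type theorem for normal Hopf subalgebras}\label{sec:Dix}

An element satisfying \eqref{relprim} need not act as a derivation. Nevertheless, the
leading term of the Leibniz rule for its powers is the usual one.

\begin{lemma}\label{leib}
Let $D\subset Q$ be a Hopf subalgebra and let $x$ satisfy \eqref{relprim}. For every
$n\geq1$, the element $\Delta^{(n)}(x^n)-n!\,x^{\ot n}$ is a finite sum of pure tensors,
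each of which has at least one factor in $D$.
\end{lemma}

\begin{proof}
Let $x^{[j]}\in Q^{\ot n}$ have $x$ in the $j$-th position and $1$ elsewhere. By
induction,
$$\Delta^{(n)}(x)=x^{[1]}+\dots+x^{[n]}+\omega\qquad\textrm{with }\omega\in D^{\ot n}.$$
Expand the $n$-th power of this sum into words of length $n$. There are $n!$ words
containing every $x^{[j]}$. They do not contain $\omega$, and each of them equals
$x^{\ot n}$. A word omitting $x^{[j]}$ lies in $Q^{\ot(j-1)}\ot D\ot Q^{\ot(n-j)}$.
\end{proof}

\begin{prop}\label{nilp}
Suppose that $k$ has characteristic zero. Let $J$ be a stable ideal of $N$ and put
$R=N/J$. For every nilpotent ideal $I$ of $R$ and every $h\in H$, the subspace
$h\cdot I$ is contained in a nilpotent ideal of $R$.
\end{prop}

\begin{proof}
The hypotheses are preserved by extension of scalars to an algebraic closure
$\overline k$, and a nilpotent ideal of $R\ot\overline k$ meets $R$ in a nilpotent
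ideal. So we may assume that $k$ is algebraically closed.

Let $\mathcal G$ be the set of elements of $Q$ which map each nilpotent ideal of $R$
into some nilpotent ideal. It is a subalgebra, since a finite sum of nilpotent ideals
is nilpotent. We check the conditions of Corollary \ref{ind}. Condition (a) holds by
Proposition \ref{group}, because $\Gamma$ fixes $J$ and preserves products of ideals.

For (b), let $D\subset\mathcal G$ be a Hopf subalgebra and let
$$\Delta(x)=x\ot1+1\ot x+\sum_id'_i\ot d''_i,\qquad d'_i,d''_i\in D.$$
Let $I$ be an ideal of $R$ with $I^n=0$. By Lemma \ref{leib} there is a finite set
$F\subset D$ such that $\Delta^{(n)}(x^n)-n!\,x^{\ot n}$ is a sum of pure tensors, each
having a factor in $F$. Enlarge $F$ so that it contains $1$ and all $d'_i,d''_i$. Since
$F\subset\mathcal G$, there is a nilpotent ideal $I'$ containing $F\cdot I$.

For $a\in I$ and $r\in R$ we have
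$$x\cdot(ra)\equiv r(x\cdot a),\qquad x\cdot(ar)\equiv(x\cdot a)r\pmod{I'}.$$
Hence $I'':=x\cdot I+I'$ is an ideal. For $a^{(1)},\dots,a^{(n)}\in I$, the choice of
$F$ gives
$$0=x^n\cdot\big(a^{(1)}\cdots a^{(n)}\big)\equiv
n!\,(x\cdot a^{(1)})\cdots(x\cdot a^{(n)})\pmod{I'}.$$
As $n!$ is invertible in $k$, we obtain $(I'')^n\subset I'$. So $I''$ is nilpotent and
$x\in\mathcal G$. Corollary \ref{ind} shows that $\mathcal G=Q$.
\end{proof}

This brings us to the main result.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra with bijective antipode over a field of characteristic zero,
and let $N$ be a normal Hopf subalgebra with $S(N)=N$.

{\em (1)} For every stable ideal $J$ of $N$, the prime radical of $N/J$ is stable.

{\em (2)} The core of every semiprime ideal of $N$ is semiprime.

{\em (3)} Suppose that $N$ is noetherian, or that $H$ is finitely generated as a left
or as a right $N$-module. Then every semiprime ideal of $H$ meets $N$ in a semiprime
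ideal. In particular, if $H$ is semiprime then so is $N$.

{\em (4)} Suppose that $N$ is noetherian and $k$ is algebraically closed. For a prime
ideal $\mathfrak P$ of $H$, the primes of $N$ minimal over $\mathfrak P\cap N$ form a
single $\Gamma$-orbit, and their intersection is $\mathfrak P\cap N$.
\end{theorem}

\begin{proof}
\underline{(1)} By Proposition \ref{nilp}, the sum of the nilpotent ideals of any
stable factor algebra of $N$ is stable. By transfinite induction, every term of Baer's
chain in $N/J$ is stable.

\underline{(2)} Let $I$ be semiprime and $J=(I:H)$. The prime radical of $N/J$ is
contained in $I/J$ and is stable by (1). It is zero by the definition of the core.

\underline{(3)} Let $\mathfrak A$ be a semiprime ideal of $H$ and
$J=\mathfrak A\cap N$. Suppose that $R=N/J$ has a non-zero nilpotent ideal $I$. We claim
that the stable ideal $H\cdot I$ is nilpotent. If $N$ is noetherian, this holds because
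$H\cdot I\subset P(R)$. If $H=\sum_iNh^{(i)}$ or $H=\sum_ih^{(i)}N$ is a finite sum, then
$H\cdot I$ lies in the ideal generated by the subspaces $h^{(i)}\cdot I$, because all
ideals are stable under $N$. That ideal is nilpotent by Proposition \ref{nilp}.

The preimage $L$ of $H\cdot I$ in $N$ is thus a stable ideal with $L^n\subset J$ for some
$n$. So $(LH)^n=L^nH\subset\mathfrak A$. This forces $L\subset\mathfrak A\cap N=J$, a
contradiction.

\underline{(4)} By (3), $R=N/(\mathfrak P\cap N)$ is semiprime, so its finitely many
minimal primes have zero intersection. They are permuted by $\Gamma$. Suppose that there
is more than one orbit. Let $I$ be the intersection of the primes in one orbit and $I'$
the intersection of the others. These ideals are non-zero, they are fixed by $\Gamma$,
and $I\cap I'=0$. Each is the annihilator of the other, on either side.

The elements of $Q$ which preserve both $I$ and $I'$ form a subalgebra $\mathcal G$
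satisfying condition (a) of Corollary \ref{ind}. Let $D$ and $x$ be as in condition (b).
For $a\in I$ and $b\in I'$ we have $(D\cdot a)(D\cdot b)=0$, so
$$0=x\cdot(ab)=(x\cdot a)b+a(x\cdot b).$$
The first term lies in $I'$ and the second in $I$. Hence both vanish, which shows that
$x\cdot a\in I$ and $x\cdot b\in I'$. By Corollary \ref{ind}, $I$ and $I'$ are stable.

Their preimages $L,L'\subset N$ satisfy $(LH)(L'H)=LL'H\subset\mathfrak P$, while neither
is contained in $\mathfrak P$. This contradicts the primeness of $\mathfrak P$.
\end{proof}

\begin{ex}
In Theorem \ref{main}, $N$ cannot be replaced by a stable left coideal subalgebra. Let $H$
be the bosonization of the enveloping algebra of the Lie superalgebra
$\mathfrak{sl}(1|1)$. It is generated by a grouplike element $g$, a central primitive
element $c$, and elements $e,f$, with
$$g^2=1,\quad ge=-eg,\quad gf=-fg,\quad e^2=f^2=0,\quad ef+fe=c,$$
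$$\Delta(e)=e\ot1+g\ot e,\qquad\Delta(f)=f\ot1+g\ot f.$$
It is free of rank $8$ over $k[c]$, and $H\ot_{k[c]}k(c)$ is a skew group ring of
$\mathbb Z/2$ over $M_2(k(c))$. So $H$ is semiprime. The subalgebra $k[c]\oplus k[c]e$ is a
stable left coideal. Its prime radical $k[c]e$ is non-zero, and it is not stable because
$f\cdot e=c$.
\end{ex}

\begin{ex}
Part (3), unlike parts (1) and (2), does need a finiteness condition. Let $N$ be the tensor
product of copies of Sweedler's Hopf algebra indexed by $\mathbb Z$, and let
$H=N\rtimes\mathbb Z$, where $\mathbb Z$ acts by the shift. Any two non-zero shift
invariant ideals of $N$ contain non-zero elements supported on disjoint sets of indices, so
their product is non-zero. By considering leading coefficients, one sees that $H$ is prime.
However, $N$ is not semiprime.
\end{ex}

\section{Orbital semisimplicity for extensions of finite index}\label{sec:orb}

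In this section $k$ is algebraically closed. We begin with one more property of the group
$\Gamma$, which holds for arbitrary index.

\begin{lemma}\label{primitive}
The group $\Gamma$ permutes the left primitive ideals of $N$.
\end{lemma}

\begin{proof}
For a left $Q$-comodule $X$, with coaction $\xi\mapsto\xi_{-1}\ot\xi_0$, and a left
$N$-module $V$, make $\Hom_k(X,V)$ an $N$-module by
$$(a\phi)(\xi)=(\xi_{-1}\cdot a)\,\phi(\xi_0).$$
This construction is exact in both variables, and
$\Hom_k(Y,\Hom_k(X,V))\simeq\Hom_k(X\ot Y,V)$. For a homogeneous subcoalgebra $E$, testing
on the maps $\phi=\epsilon(-)v$ shows that
\begin{equation}\label{ann}
\ann\Hom_k(E,V)=\{a\in N\mid E\cdot a\subset\ann V\}=\gamma_E^{-1}(\ann V).
\end{equation}

Let $V$ be simple. If $B$ is a finite dimensional subcoalgebra of $N$, regarded as a
$Q$-comodule via $\pi$, then $\phi\mapsto\big(b\mapsto S(b_1)\phi(b_2)\big)$ is an
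isomorphism from $\Hom_k(B,V)$ to a direct sum of copies of $V$. Every finite dimensional
$M$-comodule $X$ is a subquotient of a finite direct sum of such comodules $B$. Hence
$\Hom_k(X,V)$ is a direct sum of copies of $V$ as well.

Any element of $\Gamma$ is $\gamma_C$ for a simple subcoalgebra $C$. Choose a simple
subquotient $V'$ of $\Hom_k(C,V)$. Then $\Hom_k(S(C),V')$ is a non-zero subquotient of
$\Hom_k(C\ot S(C),V)$. As $C\ot S(C)$ is an $M$-comodule, this subquotient has annihilator
$\ann V$. By \eqref{ann}, $\gamma_C(\ann V')=\ann V$. So $\gamma_C^{-1}(\ann V)$ is
primitive.
\end{proof}

\begin{theorem}\label{finite}
Suppose that $k$ has characteristic zero and that $H$ is finitely generated as a left or as
a right $N$-module. Then $\Gamma$ is finite, and every ideal $I$ of $N$ satisfies
$$H\cdot I=\sum_{\gamma\in\Gamma}\gamma(I),\qquad(I:H)=\bigcap_{\gamma\in\Gamma}\gamma(I).$$
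In particular, the core of a prime, left primitive or maximal ideal is a finite intersection
of ideals of the same kind. For every stable ideal $J$, the Jacobson radical of $N/J$ is
stable.
\end{theorem}

\begin{proof}
Let $\nu:Q\to Q/D_0$ be the projection. The kernels of the maps
$\nu^{\ot n}\circ\Delta^{(n)}$ are $M$-sub-bimodules, and by Section \ref{ss:corad} they form
an ascending chain with union $Q$. Since $Q$ is a finitely generated $M$-module,
$\nu^{\ot n}\circ\Delta^{(n)}=0$ for some $n$. If $D_0\neq Q$, take $x\notin D_0$ as in
Proposition \ref{prim}. Lemma \ref{leib} gives
$$\nu^{\ot n}\Delta^{(n)}(x^n)=n!\,\nu(x)^{\ot n}\neq0,$$
which is impossible. So $Q=D_0$, and the formula for $H\cdot I$ follows. In particular, an
ideal is stable if and only if it is fixed by $\Gamma$. This gives the formula for the core.

By finite generation, $Q$ is the sum of finitely many homogeneous subcoalgebras
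$ME_i=E_iM$. Every simple subcoalgebra lies in one of them. By Proposition \ref{group},
every element of $\Gamma$ is therefore one of the $\gamma_{ME_i}$.

The assertion about cores now follows from Proposition \ref{group} and Lemma
\ref{primitive}. The left primitive ideals containing a stable ideal $J$ are permuted by
$\Gamma$, so their intersection is fixed by $\Gamma$ and hence is stable.
\end{proof}

For a commutative subalgebra the group $\Gamma$ can be replaced by a cocommutative Hopf
algebra acting on elements, and the characteristic can be arbitrary.

\begin{prop}\label{cocomm}
If $N$ is commutative, then the adjoint action on $N$ factors through a cocommutative
quotient Hopf algebra of $H/N^+H$.
\end{prop}

\begin{proof}
The adjoint action of $N$ on itself is given by the counit. So the action of $Q$ factors
through $Q/M^+Q$, which is a quotient Hopf algebra of $H/N^+H$. In this quotient \eqref{ad}
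becomes $q_1S(q_3)\ot q_2=1\ot q$. Therefore
$$q_1\ot q_2=q_1S(q_3)q_4\ot q_2=q_2\ot q_1.$$
\end{proof}

\begin{theorem}\label{orb}
Let $A\subset H$ be an affine commutative-by-finite Hopf algebra over an algebraically closed
field $k$. Consider the following assertions.

{\em (a)} The dimension of $\overline H=H/A^+H$ is non-zero in $k$.

{\em (b)} The adjoint action on $A$ factors through a Hopf algebra epimorphism from $H$ onto
the group algebra of a finite group.

{\em (c)} The extension $A\subset H$ is orbitally semisimple.

\noindent Then {\em (a)} implies {\em (b)}, and {\em (b)} implies {\em (c)}. If $A$ is
reduced, then {\em (b)} and {\em (c)} are equivalent. In particular, in characteristic zero
every affine commutative-by-finite Hopf algebra is orbitally semisimple.
\end{theorem}

\begin{proof}
Let $T$ be the quotient of $H$ by the largest Hopf ideal annihilating $A$. By Proposition
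\ref{cocomm}, $T$ is a cocommutative quotient of $\overline H$. So $T^*$ is the algebra of
functions on a finite group scheme.

\underline{(a)$\Rightarrow$(b)} By the Nichols--Zoeller theorem (\cite{Mon}, Theorem 3.1.5),
applied to $T^*\subset\overline H^*$, the dimension of $T$ divides that of $\overline H$. A
finite group scheme whose order is invertible in $k$ is \'etale (\cite{Wat}, 11.4 and 14.4),
hence constant. So $T$ is a group algebra.

\underline{(b)$\Rightarrow$(c)} If the action factors through $kG$, then
$(\m:H)=\bigcap_{g\in G}g\cdot\m$ is a finite intersection of maximal ideals.

\underline{(c)$\Rightarrow$(b)} Let $A$ be reduced and suppose that $T$ is not a group algebra.
The group scheme then has a non-zero tangent vector at the identity, that is, $T$ has a
non-zero primitive element $x$. It acts on $A$ by a derivation $\partial$. We have
$\partial\neq0$, since otherwise the Hopf ideal $TxT$ would annihilate $A$. As $A$ is reduced
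and finitely generated, there is a maximal ideal $\m$ not containing $\partial(A)$. By (c),
$A/(\m:H)$ is a finite product of copies of $k$, so it has no non-zero derivations. Thus
$\partial(A)\subset(\m:H)\subset\m$, a contradiction.
\end{proof}

\begin{ex}
Let $k$ have characteristic $p>0$. Consider the Heisenberg Lie algebra with basis $x,y,z$,
where $x$ is central and $[z,y]=x$. In its enveloping algebra $y^p$ and $z^p$ are central and
primitive. Let $H$ be the quotient by $z^p$. Then $A=k[x,y]$ is a commutative normal Hopf
subalgebra, $H$ is free of rank $p$ over $A$, and $z$ acts on $A$ as $x\,\partial/\partial y$.

The ideal $(x-1,y^p)$ is stable. The factor algebra $k[y]/(y^p)$ has no non-zero proper ideal
stable under $\partial/\partial y$. Hence $(x-1,y^p)$ is the core of the maximal ideal
$(x-1,y)$, and $A\subset H$ is {\em not} orbitally semisimple. Together with Theorem
\ref{orb}, this answers the question of Brown and Couto in every characteristic. It also shows
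that parts (1) and (2) of Theorem \ref{main} fail in characteristic $p$.

The further quotient $H/(y^p)$ is free over $k[x]$ and becomes $M_p(k(x))$ over $k(x)$, so it
is prime. Its normal Hopf subalgebra $k[x,y]/(y^p)$ is not semiprime. So parts (3) and (4)
fail in characteristic $p$ as well.
\end{ex}

\end{document}
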